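\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\mathfrak k}
\newcommand{\kt}{\mathfrak t}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Generalized Moment Maps and Analytic Hilbert Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected complex reductive group $G$ act on a complex manifold. We show that the analytic Hilbert quotient exists if and only if there is a global Hermitian form with a generalized moment map for which every point is semistable. The quotient is then the reduction space. Hu and Wang had constructed such a form for principal torus bundles, near the zero level. If the quotient is compact, the form can be chosen on a smooth compactification, and can be chosen K\"ahler if the quotient is K\"ahler. The compactification can always be prescribed in advance if and only if $\dim G\le1$. We also answer a question of Hu and Wang on singular symplectic reductions.
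\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moment map relates two ways of taking a quotient. Let $K$ be a connected compact Lie group with complexification $G$. If $G$ acts on a K\"ahler manifold and the $K$-action has a moment map, then the symplectic reduction at $0$ is the complex quotient of the set of semistable points. This goes back to Kempf--Ness \cite{KN} and Kirwan \cite{Ki}, and was proved in general by Heinzner and Loose \cite{HL}; see also \cite{Sj}. The quotients obtained in this way carry K\"ahler structures \cite{HHL}. Many complex quotients do not, even quotients of open subsets of projective manifolds \cite{BS,BSw89}.

To reach these quotients, Hu and Wang \cite{HW} keep the equation $d\Psi^\xi=\iota_{\xi_X}\omega$ but allow $\omega$ to be any invariant Hermitian form. They call $\Psi$ a \emph{generalized moment map}, and they compare reduction with complex quotients in both directions. If the manifold is compact and $0$ is a regular value, the reduction space is a complex quotient \cite[\S10]{HW}. Conversely, let $G$ be a torus and let $X\to Q$ be a locally trivial principal $G$-bundle over a complex manifold. Then $Q$ is the reduction space of a form defined on a $K$-invariant open subset of $X$, and this form can be taken K\"ahler if $Q$ is K\"ahler \cite[Theorem~11.2]{HW}.

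The purpose of this note is to remove the restrictions in these statements and to find out how far the form can be extended. The group $G$ is arbitrary, stabilizers may have positive dimension, and quotients may be singular. We prove the following.
\begin{enumerate}
\item A complex $G$-manifold $X$ has an analytic Hilbert quotient $Q$ if and only if there is a Hermitian form on \emph{all} of $X$ with a generalized moment map $\Psi$ for which every point is semistable. In that case $Q=\Psi^{-1}(0)/K$ (Theorems~\ref{thm:red} and~\ref{thm:real}). If $Q$ is K\"ahler, the form can be chosen closed near $\Psi^{-1}(0)$, but in general not on all of $X$ (Example~\ref{ex:nonK}).
\item If $X$ is connected and $Q$ is compact, then $X$ is the semistable set of a \emph{compact} Hermitian $G$-manifold, which can be chosen K\"ahler if $Q$ is K\"ahler (Theorem~\ref{thm:cpt}).
\item One would like to prescribe this compact manifold. That is, given a compact Hamiltonian Hermitian $G$-manifold $M$, one would like every open subset with compact quotient to be the semistable set of a generalized moment map on $M$. This is true if $\dim G\le1$, and false for \emph{every} $G$ with $\dim G\ge2$ (Theorem~\ref{thm:ext}).
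\item There is a projective $\mathrm{PU}(2)$-manifold on which every Hamiltonian symplectic form has a singular reduction, while some Hermitian form has a smooth one (Theorem~\ref{thm:question}). This answers the question in \cite[Remark~6.3]{HW}.
\end{enumerate}

Losing closedness has two opposite effects. It helps in constructing forms, because a basic form may be multiplied by any invariant function without changing the moment map. It hinders the construction of quotients, because the K\"ahler proofs use local potentials, and these need not exist (Remark~\ref{rem:pot}). We use the gradient flow of $\|\Psi\|^2$ in their place.

Several ingredients come from earlier work. The convergence of the flow is due to Duistermaat \cite{Le}, the comparison of two trajectories follows \cite{GRS}, and the extension of a local slice is the orbit convexity argument of \cite{He,Sj}. When $Q$ is projective, Greb \cite{Gr} proved that $X$ is quasi-projective by embedding it through covariants; Theorem~\ref{thm:cpt} uses the same idea locally over an arbitrary compact $Q$. Open subsets with compact quotient were classified combinatorially by Bia{\l}ynicki-Birula and Sommese \cite{BS} for $\bC^*$, and by Heinloth and Zhang \cite{HZ} for algebraic tori. For reductive groups see \cite{Zh} and the combinatorial ``generalized moment functions'' of \cite{BSw87}. These works do not construct Hermitian forms. The open sets in our counterexamples are of a well-known kind, and what we prove is that no Hermitian form produces them. For $\dim G\ge2$ we do not describe which open subsets of a given $M$ are semistable sets.

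\section{Hermitian pairs and Hilbert quotients}

Throughout, $K$ is a connected compact Lie group, $G=K^{\bC}$, and $X$ is a complex manifold with a holomorphic $G$-action. We identify $\kk$ with $\kk^*$ by an invariant inner product. We write $\xi_X$ for the vector field of $\xi\in\kk$, so that $(i\xi)_X=J\xi_X$, and we put $d^c=i(\bar\partial-\partial)$.

\subsection{Hermitian pairs}

\begin{defn}
A \emph{pair} $(\omega,\Psi)$ on $X$ consists of a $K$-invariant real $(1,1)$-form $\omega$ and a $K$-equivariant smooth map $\Psi:X\to\kk^*$ such that $d\Psi^\xi=\iota_{\xi_X}\omega$ for all $\xi\in\kk$. The pair is \emph{Hermitian} if $\omega(-,J-)$ is a Riemannian metric. We put
\[
Z=\Psi^{-1}(0),\qquad X^{\rss}(\Psi)=\{x\in X\mid \overline{Gx}\cap Z\ne\emptyset\}.
\]
\end{defn}

There are two elementary sources of pairs. First, a smooth $K$-invariant function $\varphi$ gives, by Cartan's formula, the pair
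\begin{equation}\label{eq:pot}
\omega=dd^c\varphi,\qquad \Psi^\xi=d\varphi(J\xi_X).
\end{equation}
Second, call an invariant form $\beta$ \emph{basic} if $\iota_{\xi_X}\beta=0$ for all $\xi$. If $\beta$ is a basic real $(1,1)$-form, then $(f\beta,0)$ is a pair for every smooth $K$-invariant function $f$.

For a Hermitian pair we have $\grad\Psi^\xi=J\xi_X$, so
\begin{equation}\label{eq:mono}
\frac{d}{dt}\Psi^\xi(\exp(it\xi)x)=\|\xi_X(\exp(it\xi)x)\|^2.
\end{equation}
In particular, for $g=k\exp(i\xi)$ with $k\in K$ and $\xi\in\kk$,
\begin{equation}\label{eq:uniq}
z\in Z\text{ and }gz\in Z\quad\Longrightarrow\quad \xi_X(z)=0\text{ and }gz=kz.
\end{equation}

\subsection{Hilbert quotients}

An \emph{analytic Hilbert quotient} of $X$ is an invariant holomorphic surjection $\pi:X\to Q$ onto a reduced Hausdorff complex space such that $\pi$ is locally Stein and $\mathcal O_Q=(\pi_*\mathcal O_X)^G$. The orbit map of a proper action is an example. We use the following standard facts \cite{Lu,Sn,Ne,He,HMP}.
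\begin{enumerate}
\item[(Q1)] The quotient is unique up to isomorphism. Each fiber contains one closed orbit, which lies in the closure of every orbit of that fiber. The image of a closed $G$-invariant set is closed; in particular, $Q$ has the quotient topology.
\item[(Q2)] For an affine $G$-variety $N$, the algebraic quotient $\pi_N:N\to N\hq G$ is an analytic Hilbert quotient.
\item[(Q3)] (Slice theorem.) $Q$ is covered by open sets $Q_i$ such that $\pi$ over $Q_i$ is equivariantly isomorphic to $\pi_{N_i}$ over an open subset of $N_i\hq G$, where $N_i$ is a smooth affine $G$-variety.
\item[(Q4)] There is a closed subset $S\subseteq X$ such that $\pi|_S:S\to Q$ is proper and surjective. (In the charts (Q3), this is the properness of $\pi_{N_i}$ on the Kempf--Ness set.)
\end{enumerate}

Smooth functions on $Q$ are local restrictions of smooth functions under embeddings into $\bC^n$. Likewise, a \emph{Hermitian form} $\sigma$ on $Q$ is locally the restriction of a positive $(1,1)$-form. Such forms exist by a partition of unity. The space $Q$ is \emph{K\"ahler} if the local forms can be chosen closed.

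Let $p$ be $\pi$, or a holomorphic extension of $\pi$ to a $G$-manifold containing $X$ as a dense open subset. Then $p^*\sigma$ is smooth, basic and semipositive, and its kernel is $\ker dp$. If $\chi$ is a smooth function on $Q$, identified with $\chi\circ p$, the chain rule gives on each compact set an estimate
\begin{equation}\label{eq:chi}
|d\chi(v)|^2+|dd^c\chi(v,Jv)|\le C\,p^*\sigma(v,Jv).
\end{equation}

\section{Reduction spaces are Hilbert quotients}

In this section $(\omega,\Psi)$ is any Hermitian pair on $X$. We assume neither that $X$ is compact nor that $0$ is a regular value.

\begin{thm}\label{thm:red}
The set $X^{\rss}=X^{\rss}(\Psi)$ is open. For $x\in X^{\rss}$, the set $\overline{Gx}\cap Z$ is a single $K$-orbit $r(x)$. The topological space $Z/K$ has a complex structure for which $r:X^{\rss}\to Z/K$ is an analytic Hilbert quotient.
\end{thm}

Put $f=\|\Psi\|^2/2$, so that $(\grad f)_x=J\Psi(x)_X$. By the \emph{trajectory} of $y$ we mean the integral curve $y_t$ of $-\grad f$ with $y_0=y$. It has the form
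\begin{equation}\label{eq:gt}
y_t=g_t^{-1}y,\qquad g_t^{-1}\dot g_t=i\Psi(y_t),\qquad g_0=e.
\end{equation}
As a preparation, we need two lemmas.

\begin{lem}\label{lem:conv}
Let $W$ be a $K$-invariant open neighborhood of $z\in Z$. There is a $K$-invariant open neighborhood $W'$ of $z$ such that the trajectory of every point of $W'$ exists for all $t\ge0$, stays in $W$, and converges to a point of $Z\cap W$.
\end{lem}

\begin{proof}
Let $I$ be the radial homotopy operator of an invariant tubular neighborhood of $Kz$. The form $d\omega$ is basic, so its pull-back to $Kz$ vanishes. Hence $dI(d\omega)=d\omega$. Moreover, $I(d\omega)$ is basic and vanishes at the points of $Kz$. Thus $\omega-I(d\omega)$ is symplectic near $Kz$, with moment map $\Psi$.

By the Marle--Guillemin--Sternberg normal form, $f$ is real analytic in suitable coordinates near $z$; see \cite{Le} and \cite[Theorem~4.6]{HW}. The {\L}ojasiewicz inequality then gives $\|\grad f\|\ge cf^a$, with $c>0$ and $0<a<1$, on a compact invariant neighborhood $W_0\subseteq W$ of $Kz$. While a trajectory stays in $W_0\setminus Z$,
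\[
-\frac{d}{dt}f(y_t)^{1-a}\ge c(1-a)\|\dot y_t\|.
\]
Its length in $W_0$ is therefore at most $f(y)^{1-a}/(c(1-a))$. If $y$ is close enough to $Kz$, the trajectory cannot leave $W_0$, and it converges to a critical point of $f$. By the inequality, $f$ vanishes at that point.
\end{proof}

\begin{lem}\label{lem:comp}
Suppose that the trajectories $y_t=g_t^{-1}y$ and $y'_t=g_t'^{-1}y'$ exist for all $t\ge0$, and that $y'=\gamma y$ with $\gamma\in G$. Then the elements $h_t=g_t'^{-1}\gamma g_t$, which satisfy $y'_t=h_ty_t$, stay in a compact subset of $G$.
\end{lem}

\begin{proof}
On the Hadamard manifold $G/K$, consider the vector field $V(aK)=a\cdot i\Psi(a^{-1}y)$. By \eqref{eq:gt}, both $g_tK$ and $\gamma^{-1}g'_tK$ are integral curves of $V$. Along a geodesic $c(s)=a\exp(is\xi)K$, the function
\[
\langle V,c'(s)\rangle=\Psi^\xi(\exp(-is\xi)a^{-1}y)
\]
is nonincreasing by \eqref{eq:mono}. By the first variation formula, the distance between the two integral curves is nonincreasing. This distance equals the distance from $eK$ to $h_tK$.
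\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
\emph{Step 1: the map $r$.} Let $\Omega$ be the set of points whose trajectory converges to a point of $Z$. By Lemma~\ref{lem:conv} and continuous dependence on initial values, $\Omega$ is an open neighborhood of $Z$, and the map $r:\Omega\to Z/K$ given by the limit is continuous. Trajectories lie in orbits, so $X^{\rss}=G\Omega$, which is open.

If $y,y'\in\Omega$ lie in one $G$-orbit, then so do their limits, by Lemma~\ref{lem:comp}. By \eqref{eq:uniq}, $r(y)=r(y')$. Hence $r$ extends to a continuous $G$-invariant map $X^{\rss}\to Z/K$, and $r(z)=Kz$ for $z\in Z$. Since $Z/K$ is Hausdorff, every $z\in\overline{Gx}\cap Z$ satisfies $Kz=r(x)$.

\emph{Step 2: a local model.} Fix $z\in Z$, and put $L=K_z$ and $H=L^{\bC}$. If $\xi_X+J\eta_X$ vanishes at $z$, then at this point
\[
\|\eta_X\|^2=-\omega(\eta_X,\xi_X)=-d\Psi^\eta(\xi_X)=0,
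\]
because $\Psi$ vanishes on $Kz$. So $G_z$ and $H$ have the same Lie algebra.

Let $V\subseteq T_zX$ be an $L$-invariant complex complement to $T_z(Gz)$. Linearizing the $L$-action at $z$, we get an $L$-equivariant holomorphic map $s$ from a ball $B\subseteq V$ to $X$, with $s(0)=z$ and with $ds_0$ the inclusion. Suppose that $v$ and $hv$ lie in $B$, where $h=l\exp(i\eta)\in H$ is the polar decomposition. The function $\|\exp(it\eta)v\|^2$ is convex in $t$, so $\exp(it\eta)v\in B$ for $0\le t\le1$. As $s$ intertwines the vector fields of $i\eta$, we get $s(hv)=hs(v)$. Therefore $j[g,v]=gs(v)$, for $v\in B$, defines a holomorphic $G$-map
\[
j:G\times_H HB\longrightarrow X
\]
on an open subset of the affine variety $N=G\times_HV$. Its differential at $o=[e,0]$ is invertible, and it is injective on $Ko$. Thus $j$ is an open embedding on a $K$-invariant open neighborhood $W$ of $o$, and a local biholomorphism on $GW$. Pull the pair back to $GW$, and choose $W'\subseteq W$ by Lemma~\ref{lem:conv}.

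\emph{Step 3: $j$ is injective on $GW'$.} Let $y,y'\in W'$ satisfy $j(y')=\gamma j(y)$. We must show that $y'=\gamma y$. The trajectories $y_t,y'_t$ stay in $W$ and converge to points $u,u'\in W$ of the zero level. By Lemma~\ref{lem:comp} applied in $X$, we have $j(y'_t)=h_tj(y_t)$ with $h_t=g_t'^{-1}\gamma g_t$ bounded. Choose $t_n\to\infty$ with $h_{t_n}\to h=k\exp(i\xi)$.

Then $j(u')=hj(u)$, so $\xi_X$ vanishes at $j(u)$ by \eqref{eq:uniq}. Hence $\xi_N$ vanishes at $u$, and $hu=ku\in W$. For large $n$, the points $h_{t_n}y_{t_n}$ and $y'_{t_n}$ thus lie in $W$. They have the same image, so they are equal. This says that $y'=\gamma y$.

\emph{Step 4: the complex structure.} Every orbit in the fiber of $\pi_N$ through $o$ has $o$ in its closure, and so lies in $GW'$. By (Q1), $\pi_N(o)$ has a Stein open neighborhood $O'$ with $N'=\pi_N^{-1}(O')\subseteq GW'$. Identify $N'$ with its image in $X^{\rss}$, and let $O=(Z\cap N')/K$, an open subset of $Z/K$.

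Let $x\in N'$, say $x=gy$ with $y\in W'$. The limit $u\in W$ of the trajectory of $y$ satisfies $\pi_N(u)=\pi_N(x)$. Hence $u\in N'$ and $r(x)=Ku\in O$. Conversely, if $r(x)\in O$, then $\overline{Gx}$ meets the invariant open set $N'$, so $x\in N'$. Thus $r^{-1}(O)=N'$.

By (Q1), $r$ induces a continuous map $O'\to O$. By the previous paragraph, it is inverse to the continuous map $O\to O'$ induced by $\pi_N$. So $r$ is isomorphic over $O$ to $\pi_N:N'\to O'$. Now (Q2) shows that $(Z/K,(r_*\mathcal O)^G)$ is a complex space and that $r$ is a Hilbert quotient.
\end{proof}

\begin{rem}\label{rem:pot}
A generalized moment map need not be of the form \eqref{eq:pot}, even locally. Let $\exp(it\xi)(z,w)=(e^tz,e^{-t}w)$ on $\bC^2$, and put $F=zw$ and $\alpha=w\,dz$. The form $i(\alpha\wedge d\bar F+dF\wedge\bar\alpha)$ vanishes at $0$ and has moment map $|F|^2$. So $|z|^2-|w|^2+|zw|^2$ belongs to a Hermitian pair near $0$. However, the monomial $|zw|^2$ never occurs in the Taylor series of $d\varphi(J\xi_X)$.
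\end{rem}

\section{Realizing Hilbert quotients by reduction}

In this section $\pi:X\to Q$ is an analytic Hilbert quotient of a complex $G$-manifold.

\begin{thm}\label{thm:real}
There is a Hermitian pair $(\omega,\Psi)$ on all of $X$ such that $X^{\rss}(\Psi)=X$ and $\pi$ induces a biholomorphism $\Psi^{-1}(0)/K\to Q$. If $Q$ is K\"ahler, then $\omega$ can in addition be chosen closed on a neighborhood of $\Psi^{-1}(0)$.
\end{thm}

\begin{proof}
Choose a locally finite cover $\{Q_i\}_{i\ge1}$ as in (Q3). Choose smooth functions $\chi_i\ge0$ on $Q$, with compact support in $Q_i$, such that $\sum\chi_i>0$. Embed $N_i$ as a closed subvariety of a $G$-module with a $K$-invariant Hermitian norm. The squared norm gives a $K$-invariant strictly plurisubharmonic function $\varphi_i\ge0$ on $\pi^{-1}(Q_i)$, which is proper on the preimage of every compact subset of $Q_i$.

Let $\sigma$ be a Hermitian form on $Q$, K\"ahler if possible. We have
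\begin{align*}
dd^c(\chi_i^2\varphi_i)(v,Jv)={}&\chi_i^2\,dd^c\varphi_i(v,Jv)+\varphi_i\,dd^c(\chi_i^2)(v,Jv)\\
&+4\chi_i\big(d\chi_i(v)\,d\varphi_i(v)+d\chi_i(Jv)\,d\varphi_i(Jv)\big).
\end{align*}
By \eqref{eq:chi} and the Cauchy--Schwarz inequality, on every compact subset of $X$ there is a constant $C$ such that
\begin{equation}\label{eq:lower}
dd^c(\chi_i^2\varphi_i)\ge\tfrac12\chi_i^2\,dd^c\varphi_i-C\pi^*\sigma.
\end{equation}

Take $S$ as in (Q4). Choose $c_j$ larger than the maximum of $\varphi_j$ on $S\cap\pi^{-1}(\supp\chi_j)$, and set
\[
A=\bigcup_j\{\chi_j>0,\ \varphi_j<c_j\}\subseteq X.
\]
This set is open and $K$-invariant, and $A\cap\pi^{-1}(\supp\chi_i)$ is relatively compact for each $i$. So \eqref{eq:lower} holds on $A$ with a constant $C_i$. Choose $\varepsilon_i>0$ with $\varepsilon_iC_i\le2^{-i}$, and define
\[
\varphi=\sum_i\varepsilon_i\chi_i^2\varphi_i,\qquad \Psi^\xi=d\varphi(J\xi_X).
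\]
Then $dd^c\varphi+\pi^*\sigma>0$ on $A$. By \eqref{eq:lower} and a partition of unity on $X$, there is also a smooth $K$-invariant function $f\ge0$ such that $dd^c\varphi+f\pi^*\sigma>0$ on $X$. This form and $\Psi$ make up a Hermitian pair.

The function $\varphi$ is nonnegative and proper on each fiber of $\pi$. So it attains a minimum on each orbit closure, and $\Psi$ vanishes there. Hence $X^{\rss}(\Psi)=X$. By Theorem~\ref{thm:red} and (Q1), $\pi$ induces a biholomorphism $Z/K\to Q$.

For the last assertion, note that each fiber of $\pi$ contains exactly one $K$-orbit of $Z$. This orbit must be the set where $\varphi$ is minimal on the fiber. Let $z\in Z$, and let $x\in S$ lie in the same fiber. Since $\varphi(z)\le\varphi(x)$, there is an index $j$ with $\chi_j(z)>0$ and $\varphi_j(z)\le\varphi_j(x)<c_j$. Thus $Z\subseteq A$. Choose a smooth $K$-invariant function $\kappa\ge0$ that vanishes near $Z$ and equals $1$ outside $A$. Then
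\[
\omega=dd^c\varphi+(1+\kappa f)\pi^*\sigma
\]
is positive on $X$ and has moment map $\Psi$. It is closed near $Z$ if $\sigma$ is K\"ahler.
\end{proof}

Together with Theorem~\ref{thm:red}, this gives a characterization.

\begin{cor}
A complex $G$-manifold has an analytic Hilbert quotient if and only if it carries a Hermitian pair for which every point is semistable.
\end{cor}

\begin{rem}
If $X\to Q$ is a principal bundle, then $d\pi$ maps the orthogonal complement of $T_z(Gz)$ isomorphically and complex linearly onto $T_{\pi(z)}Q$. So the complex structure of $Q$ is the one obtained by the reduction construction of \cite[Proposition~6.1]{HW}. In particular, Theorem~\ref{thm:real} contains \cite[Theorem~11.2]{HW}.
\end{rem}

The K\"ahler assertion in Theorem~\ref{thm:real} cannot be made global.

\begin{exmp}\label{ex:nonK}
Let $Q=\bC^2\setminus\{0\}$. Let $X\to Q$ be the classical non-extendable $\bC^*$-bundle, with transition function $\exp(1/(z_1z_2))$ for the cover by $\{z_1\ne0\}$ and $\{z_2\ne0\}$. It is topologically trivial. It is not holomorphically trivial, because $H^1(Q,\mathbb Z)=0$ and $1/(z_1z_2)$ is nonzero in $H^1(Q,\mathcal O)$. We claim that $X$ has no K\"ahler form at all.

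Suppose that $\omega$ is one. By averaging, we may assume that it is $S^1$-invariant. The closed form $\iota_{\xi_X}\omega$ vanishes on the circle orbits, which generate $H_1(X)$, so it has a primitive $\Psi$. Trivialize $X$ over balls $B_\alpha$, with fiber coordinates $\lambda_\alpha=g_{\alpha\beta}\lambda_\beta$. Put $s_\alpha=\log|\lambda_\alpha|$, and normalize $\xi$ by $J\xi_X=\partial/\partial s_\alpha$.

The manifold $B_\alpha\times\bC^*$ is Stein with $H^2=0$, so there $\omega=dd^cu_\alpha$ with $u_\alpha=u_\alpha(y,s_\alpha)$. After adding a multiple of $s_\alpha$, we have $\partial u_\alpha/\partial s_\alpha=\Psi$. Then $u_\alpha-u_\beta$ is a pluriharmonic function of $y$ alone. For $t\in\Psi(X)$, let $u_{\alpha,t}(y)=\inf_s(u_\alpha(y,s)-ts)$. By Kiselman's minimum principle \cite{Kis}, this function is plurisubharmonic or identically $-\infty$. We have
\[
u_{\alpha,t}=u_{\beta,t}+(u_\alpha-u_\beta)-t\log|g_{\alpha\beta}|.
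\]
By convexity in $s$, the infimum is finite at the points below $\Psi^{-1}(t)$. Since $Q$ is connected, no $u_{\alpha,t}$ is identically $-\infty$.

The currents $dd^cu_{\alpha,t}$ thus glue to a closed positive $(1,1)$-current on $Q$. By Harvey's theorem \cite{Ha}, it extends across the origin as a closed positive current, so it equals $dd^cv_t$ for a global function $v_t$. For two values $t\ne t'$, the pluriharmonic functions
\[
\big((u_{\alpha,t}-v_t)-(u_{\alpha,t'}-v_{t'})\big)/(t'-t)
\]
have differences $\log|g_{\alpha\beta}|$. Writing them as real parts of holomorphic functions, we can make the transition functions constant. As $Q$ is simply connected, the bundle is trivial, a contradiction.
\end{exmp}

\section{Compact quotients}

In this section $X$ is connected and its Hilbert quotient $\pi:X\to Q$ is compact. By Theorem~\ref{thm:red}, the semistable set of a compact manifold always has a compact quotient. We prove the converse.

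\begin{thm}\label{thm:cpt}
There are a compact connected complex $G$-manifold $M$, containing $X$ as the complement of a divisor, and a Hermitian pair $(\omega,\Psi)$ on $M$ such that $M^{\rss}(\Psi)=X$. The map $\pi$ extends to a projective morphism $M\to Q$. If $Q$ is K\"ahler, then $\omega$ can be chosen K\"ahler on all of $M$.
\end{thm}

Fix a finite cover $\{Q_i\}$ as in (Q3), and put $X_i=\pi^{-1}(Q_i)\subseteq N_i$. For a finite set $\Lambda$ of irreducible $G$-modules, let $\bC[N_i]_\Lambda$ be the sum of the corresponding isotypic components. It is a finitely generated $\bC[N_i]^G$-module. Choose $\Lambda$ so large that, for every $i$, this module and the invariants generate the algebra $\bC[N_i]$.

Choose a finite-dimensional $G$-submodule $W_i^*\subseteq\bC[N_i]_\Lambda$ that generates the module, and let $F_i:N_i\to W_i$ be the evaluation map. Then $(\pi_{N_i},F_i)$ is a closed equivariant embedding of $N_i$ into $(N_i\hq G)\times W_i$.

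\begin{lem}\label{lem:cov}
Near each point of $Q_i\cap Q_j$ there is a holomorphic map $A$, with values in $\operatorname{Hom}(W_i,W_j)$, such that $F_j=(A\circ\pi)F_i$.
\end{lem}

\begin{proof}
The function $\langle w,F_j(x)\rangle$ is invariant on the saturated open subset $(X_i\cap X_j)\times W_j^*$ of $N_i\times W_j^*$. Choose generators of $\bC[N_i\times W_j^*]^G$ that are homogeneous in $w$. By (Q2), our function is a holomorphic function of these generators when $\pi(x)$ is near the given point and $w$ is near $0$. Differentiating at $w=0$ gives $F_j=\sum_k(a_k\circ\pi)P_k$, where the $a_k$ are holomorphic and the $P_k:N_i\to W_j$ are equivariant polynomial maps. The components of $P_k$ lie in $\bC[N_i]_\Lambda$. So they are combinations of the components of $F_i$ with invariant coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
\emph{Step 1: the manifold.} Embed $X_i$ in $Q_i\times\bP(\bC\oplus W_i)$ by $(\pi,[1:F_i])$, and let $\overline X_i$ be its closure. This is the part over $Q_i$ of the Zariski closure of $N_i$. Hence it is an analytic set, and $X_i=\overline X_i\cap\{w_0\ne0\}$, where $[w_0:w]$ are the homogeneous coordinates.

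Take $A$ from Lemma~\ref{lem:cov}, and $A'$ with the roles of $i$ and $j$ exchanged. Where they are defined, the identity $A'Aw=w$ holds on $X_i$, and hence on $\overline X_i$. So $[w_0:w]\mapsto[w_0:Aw]$ extends the identity of $X_i\cap X_j$ to an isomorphism of the closures. The spaces $\overline X_i$ thus glue to a compact complex $G$-space $\overline X$ over $Q$. The divisors $\{w_0=0\}$ glue to an invariant effective Cartier divisor $D_0$, which has support $\overline X\setminus X$ and is ample relative to $Q$.

By functorial resolution of singularities \cite{BM,Wl}, finitely many blow-ups, with invariant centers lying over the singular locus, turn $\overline X$ into a compact $G$-manifold $M$. These centers lie outside $X$. If $\nu$ is the first blow-up and $E$ is its exceptional divisor, then for large $m$ the divisor $m\nu^*D_0-E$ is effective, invariant and relatively ample, and its support is the complement of $X$. Repeating this, we obtain an invariant effective divisor $D$ on $M$ with support $M\setminus X$ that is ample relative to the map $p:M\to Q$.

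\emph{Step 2: the pair.} Replace $D$ by a multiple, so that locally over $Q$ the bundle $\mathcal O(D)$ is the restriction of $\mathcal O(1)$ under a relative projective embedding. Glue the logarithms of the resulting Fubini--Study metrics by a partition of unity on $Q$, and average over $K$. By \eqref{eq:chi}, we get a $K$-invariant metric on $\mathcal O(D)$ whose curvature form $\theta$ is positive on $\ker dp$.

Let $s$ be the canonical section of $\mathcal O(D)$. Then $\varphi=-\log\|s\|^2$ is a $K$-invariant exhaustion function of $X$, and $\theta=dd^c\varphi$ there. Near a point of $D$, $\varphi$ differs by a smooth function from $-\log|F|^2$, where $F$ is a local equation of $D$. The vector fields of $G$ preserve the ideal $(F)$. Hence $\Psi^\xi=d\varphi(J\xi_X)$ extends smoothly to $M$, and $(\theta,\Psi)$ is a pair on $M$.

The form $p^*\sigma$ is semipositive with kernel $\ker dp$, and $M$ is compact. So $\omega=\theta+Cp^*\sigma$ is positive for a large constant $C$. It has moment map $\Psi$, and it is closed if $\sigma$ is K\"ahler.

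\emph{Step 3: the semistable set.} The function $\varphi$ attains a minimum on every orbit closure in $X$. So every point of $X$ is semistable for the restriction of the pair to $X$. By Theorem~\ref{thm:red} and (Q1), $(Z\cap X)/K\cong Q$ is compact. The continuous map $r:M^{\rss}(\Psi)\to Z/K$ sends the dense subset $X$ into this compact set, and therefore $Z\subseteq X$. Since $X$ is open and invariant, $M^{\rss}(\Psi)=X$.
\end{proof}

\section{Extension to a prescribed compactification}

In this section the compact manifold $M$ is given in advance.

\begin{thm}\label{thm:ext}
\mbox{}
\begin{enumerate}
\item Suppose that $\dim G\le1$. Let $M$ be a compact connected complex $G$-manifold that carries a Hermitian pair. Let $U\subseteq M$ be a nonempty invariant open subset with a compact Hilbert quotient. Then $U=M^{\rss}(\Psi)$ for some Hermitian pair $(\omega,\Psi)$ on $M$.
\item Suppose that $\dim G\ge2$. There are a connected projective $G$-manifold $M$ and a nonempty invariant Zariski open subset $U$, on which $G$ acts properly with compact quotient, such that $U\ne M^{\rss}(\Psi)$ for every Hermitian pair on $M$.
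\end{enumerate}
\end{thm}

\subsection{The one-dimensional case}

\begin{proof}[Proof of Theorem~\ref{thm:ext} (1)]
If $G$ is trivial, then $U$ is compact, so $U=M$. Let $G=\bC^*$. Fix a generator $\xi$ of $\kk$, and regard moment maps as functions.

For any Hermitian pair on $M$, the moment map is a Morse--Bott function with even indices and coindices \cite[Lemma~5.6]{HW}, and its gradient flow is $\exp(it\xi)$. So it has only one locally minimal critical component, and the points that do not flow down to it lie in finitely many submanifolds of real codimension at least two. The same holds for the maximum. This has two consequences. Every loop in $M$ is homotopic to a loop of fixed points. Also, a nonempty semistable set is dense, because it contains all points that flow from the minimum to the maximum. By the second fact, it suffices to treat one connected component of $U$. We assume that $U$ is connected.

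Let $(\omega_0,\Psi_0)$ be a Hermitian pair on $M$, and let $(\omega_1,\Psi_1)$ be the pair on $U$ given by Theorem~\ref{thm:real}. Then $Z=\Psi_1^{-1}(0)$ is compact and connected. Let $B\subseteq U$ be a compact $K$-invariant neighborhood of $Z$. The function $\Psi_1$ takes finitely many values at the fixed points in $B$. So for small $\delta>0$, the compact set
\[
\Sigma=\{x\in B\mid|\Psi_1(x)|\le\delta\}
\]
lies in the interior of $B$, and all its fixed points lie in $Z$. Start at a point of $\Sigma$ and follow the flow in the direction in which $|\Psi_1|$ decreases. We stay in $\Sigma$ until we reach $Z$, or else we accumulate at a fixed point in $\Sigma$. Hence $\Sigma$ is connected.

Choose a smooth odd function $\eta:\bR\to[-1,1]$ with $\eta'>0$ on $(-\delta,\delta)$ and $\eta=1$ on $[\delta,\infty)$. Extend the forms
\[
\theta=\eta'(\Psi_1)\,\omega_1,\qquad \alpha=\iota_{\xi_M}\theta=d(\eta\circ\Psi_1)
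\]
by zero from $B$ to $M$. The form $\alpha$ is closed and vanishes at the fixed points. By the first fact above, it is exact: $\alpha=dh$. As $\Sigma$ is connected, we may assume that $h=\eta\circ\Psi_1$ on $\Sigma$. On each component of $M\setminus\Sigma$, the function $h$ is constant. Such a component has a boundary point in $\Sigma$, where $|\Psi_1|=\delta$, so the constant is $\pm1$. Thus $(\theta,h)$ is a pair on $M$ with $h^{-1}(0)=Z$, and $\theta$ is semipositive everywhere and positive where $|h|<1$.

Let $\kappa:\bR\to[0,1]$ be smooth, with $\kappa(t)=0$ for $|t|\le1/4$ and $\kappa(t)=1$ for $|t|\ge1/2$. Then
\[
\omega=\big(1+\varepsilon\kappa'(h)\Psi_0\big)\theta+\varepsilon\kappa(h)\,\omega_0,\qquad \Psi=h+\varepsilon\kappa(h)\Psi_0
\]
is a pair. For small $\varepsilon>0$, it is Hermitian and $\Psi^{-1}(0)=Z$. An orbit closure meets $Z$ exactly when the orbit lies in $U$. So $M^{\rss}(\Psi)=U$.
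\end{proof}

\subsection{Groups of dimension at least two}

The open sets we need come from variation of GIT quotients \cite{DH,Th}. Let a reductive group act on a projective manifold $Y$ with an ample linearization, and let $\pi_0:Y^{\rss}\to Q_0$ be the GIT quotient. Suppose that the strictly semistable points lie over finitely many points $q_1,\dots,q_n$. For each $k$, let $U_k$ be the stable set of a small perturbation of the linearization that has no strictly semistable points. Then $Y^{\mathrm s}\subseteq U_k\subseteq Y^{\rss}$, and the quotient of $U_k$ is projective over $Q_0$. Put
\begin{equation}\label{eq:flip}
U=Y^{\mathrm s}\cup\bigcup_k\big(U_k\cap\pi_0^{-1}(q_k)\big).
\end{equation}
Over $Q_0\setminus\{q_j\mid j\ne k\}$, the set $U$ coincides with $U_k$. Hence $U$ is Zariski open, the action on it is proper, and its quotient is proper over $Q_0$ and so is compact.

\begin{proof}[Proof of Theorem~\ref{thm:ext} (2)]
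Either $G$ is $\mathrm{SL}_2$ or $\mathrm{PGL}_2$, or $G$ has rank at least two.

\emph{Case 1: $G=\mathrm{SL}_2$ or $\mathrm{PGL}_2$.} Let $M=Y=(\bP^1)^6$, with equal weights on the factors. Then $Q_0$ is the Segre cubic. The strictly semistable points lie over its ten nodes, which are indexed by the partitions $\{I,I^c\}$ of $\{1,\dots,6\}$ into two triples. From each partition choose one triple $I$, in such a way that the chosen triples include
\begin{equation}\label{eq:triples}
\{1,2,3\},\quad\{1,4,5\},\quad\{2,4,6\},\quad\{3,5,6\}.
\end{equation}
For that partition, perturb the weights of the factors in $I$ from $1$ to $1+\varepsilon$. Define $U$ by \eqref{eq:flip}, and suppose that $U=M^{\rss}(\Psi)$.

Choose $\xi\in\kk$ such that $\exp(it\xi)$ acts on $\bP^1$ by $z\mapsto e^tz$. For $I\subseteq\{1,\dots,6\}$, let $e_I$ be the point with coordinates $\infty$ on $I$ and $0$ elsewhere, and put $\ell(I)=\Psi^\xi(e_I)$. Equivariance under the Weyl group gives $\ell(I^c)=-\ell(I)$.

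We claim that $a(I)=\ell(I)-\ell(\emptyset)$ is additive in $I$. Let $I$ and $I'$ be disjoint and nonempty. Consider the submanifold of $M$ on which the coordinates agree within each of the sets $I$, $I'$ and $(I\cup I')^c$. It is a product of at most three projective lines, so it has a dense orbit. The form $d\omega$ vanishes along every $G$-orbit \cite[Theorem~3.9]{HW}; indeed, the $(2,0)$-part of $\iota_{\xi_M}d\omega=0$ says that $\partial\omega$ is killed by the $(0,1)$-vectors tangent to the orbit. So $\omega$ is closed on this submanifold. The lines from $e_\emptyset$ to $e_I$ and from $e_{I'}$ to $e_{I\cup I'}$ are homologous in it, and so have the same area. This gives $\ell(I)-\ell(\emptyset)=\ell(I\cup I')-\ell(I')$, which is the claim.

Now $2\ell(I)=a(I)-a(I^c)$, and every index belongs to exactly two of the four triples \eqref{eq:triples}. So the sum of $\ell(I)$ over these triples is $0$.

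On the other hand, let $I$ be a chosen triple. Take a point whose coordinates in $I^c$ coincide, and whose other coordinates differ from these and from each other. It lies in $U$. Orbits are closed in $U$, so its orbit contains a point $z\in Z$. After moving $z$ by $K$, we may assume that $z_i=\infty$ exactly for $i\in I^c$. Then $\exp(it\xi)z\to e_{I^c}$ as $t\to-\infty$, and \eqref{eq:mono} gives $\ell(I^c)<\Psi^\xi(z)=0$. So $\ell(I)>0$ for all four triples, a contradiction.

\emph{Case 2: $G$ has rank at least two.} Let $T\subseteq K$ be a two-dimensional torus and $H=T^{\bC}$. Let $H$ act on $Y=\bP^5$ with weights
\[
w_1=(1,0),\quad w_2=(1,1),\quad w_3=(0,1),\quad w_{k+3}=-w_k\quad(k\in\mathbb Z/6).
\]
Our convention is that $\exp(i\zeta)$ multiplies the $k$-th coordinate by $e^{\langle w_k,\zeta\rangle}$. Let $e_k$ denote the coordinate points. For $k=1,3,5$, let $L_k$ be the line through $e_k$ and $e_{k+3}$, and define $\zeta_k\in\kt$ by $\langle w,\zeta_k\rangle=\det(w_k,w)$. Then
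\[
\langle w_k,\zeta_k\rangle=0,\qquad\langle w_{k+1},\zeta_k\rangle=1,\qquad\zeta_1+\zeta_3+\zeta_5=0.
\]
A point is semistable (resp.\ stable) when $0$ lies in the convex hull (resp.\ the interior of the convex hull) of the weights of its nonzero coordinates. So the strictly semistable points lie over three points $q_k$, the images of the open orbits of the lines $L_k$. At $q_k$, shift the origin to a small generic point $b_k$ with $\langle b_k,\zeta_k\rangle>0$. Let $U_H\subseteq Y$ be the set \eqref{eq:flip}. It contains every point whose nonzero coordinates are those with indices $k,k+1,k+3$.

By Sumihiro's theorem \cite{Su} and equivariant resolution, the smooth quasi-projective variety $G\times_HY$ has a smooth projective equivariant compactification $M$. The group $G$ acts properly on $U=G\times_HU_H$, with compact quotient $U_H/H$. Suppose that $U=M^{\rss}(\Psi)$. Let $\Phi:Y\to\kt^*$ be the projection of $\Psi|_Y$. It belongs to a Hermitian pair for $H$ on $Y$.

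Every $H$-orbit in $U_H$ meets $\Phi^{-1}(0)$. To see this, let $x\in U_H$. By \cite[\S5.2]{HW}, there is a convex function on $G/K$, the Kempf--Ness function, whose gradient at $aK$ is $-a\cdot i\Psi(a^{-1}x)$. Since $Gx$ meets $Z$ and $G_x$ is finite, this function has a critical point with positive definite Hessian. So it is proper and bounded below. If $hK$ is a minimum of its restriction to $HK/K$, then $\Phi(h^{-1}x)=0$.

Thus, for $k=1,3,5$, there is a point $y$ with nonzero coordinates $k,k+1,k+3$ and $\Phi(y)=0$. As $t\to-\infty$, the point $\exp(it\zeta_k)y$ tends to $L_k$, on which $\Phi^{\zeta_k}$ is constant. By \eqref{eq:mono},
\begin{equation}\label{eq:neg}
\langle\Phi(e_k),\zeta_k\rangle<0\qquad(k=1,3,5).
\end{equation}
If $\zeta$ annihilates $w_j-w_k$, then $\Phi^\zeta$ is constant on the line through $e_j$ and $e_k$. So $\Phi(e_j)-\Phi(e_k)$ is a multiple of $w_j-w_k$. The points $w_1,w_3,w_5$ are not collinear. Summing around the triangle, we see that the three multiples are equal. Hence $\Phi(e_k)=cw_k+b$ for $k=1,3,5$, with fixed $c\in\bR$ and $b\in\kt^*$. The sum of the three numbers in \eqref{eq:neg} is then $\langle b,\zeta_1+\zeta_3+\zeta_5\rangle=0$, a contradiction.
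\end{proof}

\begin{rem}
For $G=\mathrm{PGL}_2$, the action on $U$ in Case~1 is free, and $U/G$ is a non-projective small resolution of the Segre cubic; compare \cite{Zh}. So the obstruction is present even for principal bundles over compact manifolds. By Theorem~\ref{thm:cpt}, it disappears on a suitable other compactification of $U$.
\end{rem}

\section{An example about singular symplectic reductions}

Hu and Wang ask in \cite[Remark~6.3]{HW} whether a Hermitian form can have a smooth reduction when all Hamiltonian symplectic forms have singular ones. In this section $K=\mathrm{PU}(2)$, so each invariant symplectic form has exactly one equivariant moment map.

\begin{thm}\label{thm:question}
There is a connected projective $\mathrm{PGL}_2$-manifold $M$ of dimension $7$ with the following properties.
\begin{enumerate}
\item For some Hermitian pair on $M$, the zero level is nonempty and $K$ acts freely on it.
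\item For every $K$-invariant symplectic form on $M$, whether or not it is compatible with the complex structure, the reduction at $0$ is nonempty and is not a topological manifold.
\end{enumerate}
\end{thm}

\subsection{The manifold}

Write the points of $\bP^3$ as $[u:v]$, where $u,v\in\bC^2$ are the columns of a matrix, and let $\mathrm{PGL}_2$ act from the left. Put $P=\{u\ne0,\ v\ne0\}$ and $N=(\bP^1)^4$. Let $E$ be an elliptic curve, with distinct points $a_1,a_2$ of order two. On $\bP^3\times N\times E$, let $t\in\bC^*$ and two involutions $s_1,s_2$ act by
\begin{align*}
t([u:v],z,y)&=([tu:v],\ tz,\ y),\\
s_1([u:v],z,y)&=([v:u],\ (z_2^{-1},z_1^{-1},z_3^{-1},z_4^{-1}),\ y+a_1),\\
s_2([u:v],z,y)&=([v:u],\ (z_1^{-1},z_2^{-1},z_4^{-1},z_3^{-1}),\ y+a_2).
\end{align*}
The involutions generate a group $\Gamma\cong(\mathbb Z/2)^2$ and satisfy $s_jts_j=t^{-1}$. All these maps commute with $\mathrm{PGL}_2$.

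The manifold $\widetilde M=(P\times N\times E)/\bC^*$ is the product of $E$ with a fiber product of four $\bP^1$-bundles over $\bP^1\times\bP^1$. So it is projective. The group $\Gamma$ acts freely on $\widetilde M$, because it acts freely on $E$. We put $M=\widetilde M/\Gamma$.

\subsection{The reductions}

\begin{proof}[Proof of Theorem~\ref{thm:question}]
(1) Let $\mu_j=(|z_j|^2-1)/(|z_j|^2+1)$. The function
\[
\psi_0=2\mu_1+2\mu_2+\mu_3+\mu_4
\]
is the moment map of $S^1$ for a $\Gamma$-invariant K\"ahler form $\omega_0$ on $N$, and $\psi_0\circ s_j=-\psi_0$. It vanishes at exactly four fixed points. These are permuted simply transitively by $\Gamma$, and one of them is $n=(\infty,0,\infty,0)$.

Let $\chi_0$ be an $S^1$-invariant bump function with small support that equals $1$ near $n$. Put $\chi=\chi_0-s_1^*\chi_0-s_2^*\chi_0+(s_1s_2)^*\chi_0$. At a point where $\xi_N\ne0$, every covector that kills $\xi_N$ is the contraction of $\xi_N$ with a real $(1,1)$-form. Since $d\chi$ vanishes near the fixed points, a partition of unity and averaging give an $S^1\rtimes\Gamma$-invariant real $(1,1)$-form $\theta$ with $\iota_{\xi_N}\theta=d\chi$. For small $\delta>0$,
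\[
(\omega_0+\delta\theta,\ \psi),\qquad\psi=\psi_0+\delta\chi,
\]
is a Hermitian pair on $N$, and $\psi$ vanishes at no fixed point. So $S^1$ acts freely on the nonempty set $\psi^{-1}(0)$.

Give $\bP^3\times N\times E$ the sum of a multiple of the Fubini--Study form, the form $\omega_0+\delta\theta$, and a flat form. The moment map of $S^1$ is
\[
C\,\frac{|u|^2-|v|^2}{|u|^2+|v|^2}+\psi,
\]
and we take the multiple so large that $C>\max|\psi|$. The zero level then lies in $P\times N\times E$, and by \eqref{eq:mono} it meets each $\bC^*$-orbit there in one circle. Reduction \cite[Proposition~6.1]{HW} gives a Hermitian form on $\widetilde M$, which descends to $M$. The moment map of $K$ on $\bP^3$ descends as well, so we obtain a Hermitian pair on $M$.

On $\bP^3$, the moment map of $K$ vanishes exactly on $\mathrm{PU}(2)\subseteq\bP^3$, and there $|u|=|v|$. So the zero level in $M$ is
\[
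\big(\mathrm{PU}(2)\times\psi^{-1}(0)\times E\big)/(S^1\rtimes\Gamma).
\]
The group $K$ acts freely on it, because $S^1\rtimes\Gamma$ acts freely on $\psi^{-1}(0)\times E$.

(2) Let $e_1,e_2$ be the standard basis of $\bC^2$. Let $\tilde x\in\widetilde M$ be the class of $([e_1:e_2],n,0)$, and let $x\in M$ be its image. The stabilizer of either point in $K$ is the diagonal circle $T$. We claim that the restriction map
\[
H^2_K(M;\bR)\longrightarrow H^2_T(\{x\};\bR)=\kt^*
\]
is zero.

Since $K$ is semisimple, $H^2_K(M;\bR)=H^2(\widetilde M;\bR)^\Gamma$. A basis of $H^2(\widetilde M;\bR)$ consists of the class pulled back from $E$, the first Chern classes $b_1,b_2$ of the tangent bundles of the two factors of the base, and the first Chern classes $\tau_1,\dots,\tau_4$ of the four relative tangent bundles. The group $\Gamma$ permutes this basis. The invariant classes are spanned by the class from $E$ together with
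\[
b_1+b_2,\qquad\tau_1+\tau_2,\qquad\tau_3+\tau_4.
\]
The class from $E$ restricts to zero. In each of the three sums, the two line bundles have the opposite weights $\pm1$ at $\tilde x$. This proves the claim. It also shows that, as a real $T$-module, $T_xM$ is the sum of a trivial plane and six planes of weight one.

Let $\omega$ be an invariant symplectic form on $M$, with moment map $\Phi$. Applying the claim to the equivariant class of $(\omega,\Phi)$ gives $\Phi(x)|_\kt=0$. Since $\Phi(x)$ is fixed by $T$, we get $\Phi(x)=0$. Applying the claim to the equivariant first Chern class of $(M,\omega)$ shows that the weights of the symplectic $T$-module $T_xM$ have sum zero. So these weights are $0,1,1,1,-1,-1,-1$.

The orbit $Kx$ is isotropic, and its tangent space together with the dual space accounts for the weights $1$ and $-1$. The symplectic slice therefore has weights $0,1,1,-1,-1$. By the local normal form \cite{SL}, near the image of $x$ the reduction is homeomorphic to a neighborhood of the origin in
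\[
\bC\times\{v\in\bC^4\mid|v_1|^2+|v_2|^2=|v_3|^2+|v_4|^2\}/S^1.
\]
The second factor is the cone over $(S^3\times S^3)/S^1$, which is an $S^3$-bundle over $S^2$ with second Betti number one. So the local homology of the reduction at this point is nonzero in both degrees $5$ and $8$. The reduction is therefore not a topological manifold.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} A. Bia{\l}ynicki-Birula and A. J. Sommese, \emph{Quotients by $\bC^*$ and $\mathrm{SL}(2,\bC)$ actions}, Trans. Amer. Math. Soc. \textbf{279} (1983), 773--800.
\bibitem{BSw87} A. Bia{\l}ynicki-Birula and J. \'Swi\c{e}cicka, \emph{Generalized moment functions and orbit spaces}, Amer. J. Math. \textbf{109} (1987), 229--238.
\bibitem{BSw89} A. Bia{\l}ynicki-Birula and J. \'Swi\c{e}cicka, \emph{On exotic orbit spaces of tori acting on projective varieties}, CMS Conf. Proc. \textbf{10} (1989), 25--30.
\bibitem{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.
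\bibitem{DH} I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES \textbf{87} (1998), 5--56.
\bibitem{GRS} V. Georgoulas, J. Robbin and D. Salamon, \emph{The moment-weight inequality and the Hilbert--Mumford criterion}, Lecture Notes in Math. 2297, Springer, 2021.
\bibitem{Gr} D. Greb, \emph{Projectivity of analytic Hilbert and K\"ahler quotients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3243--3271.
\bibitem{Ha} R. Harvey, \emph{Removable singularities for positive currents}, Amer. J. Math. \textbf{96} (1974), 67--78.
\bibitem{HZ} J. Heinloth and X. Zhang, \emph{On the moment measure conjecture}, arXiv:2312.05951.
\bibitem{He} P. Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. \textbf{289} (1991), 631--662.
\bibitem{HHL} P. Heinzner, A. Huckleberry and F. Loose, \emph{K\"ahlerian extensions of the symplectic reduction}, J. Reine Angew. Math. \textbf{455} (1994), 123--140.
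\bibitem{HL} P. Heinzner and F. Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. \textbf{4} (1994), 288--297.
\bibitem{HMP} P. Heinzner, L. Migliorini and M. Polito, \emph{Semistable quotients}, Ann. Scuola Norm. Sup. Pisa \textbf{26} (1998), 233--248.
\bibitem{HW} Y. Hu and X. Wang, \emph{Generalized moment maps, reduction and complex quotients}, arXiv:2508.07168.
\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem{Kis} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.
\bibitem{Le} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. \textbf{51} (2005), 117--127.
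\bibitem{Lu} D. Luna, \emph{Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif}, Ann. Inst. Fourier \textbf{26} (1976), 33--49.
\bibitem{Ne} A. Neeman, \emph{The topology of quotient varieties}, Ann. of Math. \textbf{122} (1985), 419--459.
\bibitem{Sj} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. \textbf{141} (1995), 87--129.
\bibitem{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. \textbf{134} (1991), 375--422.
\bibitem{Sn} D. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. \textbf{259} (1982), 79--97.
\bibitem{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.
\bibitem{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.
\bibitem{Wl} J. W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proc. G\"okova Geometry--Topology Conf. 2008, 31--63.
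\bibitem{Zh} X. Zhang, \emph{A Hilbert--Mumford theorem for good quotients}, arXiv:2612.01259.
\end{thebibliography}

\end{document}
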